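# The Leavitt path algebra of a graph of idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any algebra with local units over a field $K$, and let $E$ be any family of pairs of nonzero idempotents of $A$. Making the two members of each pair equivalent in the universal way produces an algebra $L(A,E)$. Up to passage to matrices, this construction includes the Leavitt path algebras of arbitrary graphs, separated graphs and hypergraphs, Bergman's universal isomorphism algebras, and free products amalgamated over $K^n$. We prove that $L(A,E)$ is simple if and only if $A$ has no nontrivial invariant ideal and an explicit undirected graph is a forest. As an application, we construct a minimal effective ample groupoid whose Steinberg algebra is simple over every field, but whose reduced C\*-algebra is not simple.

*Keywords:* Leavitt path algebra; Bergman algebra; simple ring; Steinberg algebra

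## Introduction

All algebras below are associative algebras over a fixed field $K$. Leavitt [15] obtained the algebras $L(m,n)$ by adjoining to $K$ a universal isomorphism between free modules of ranks $m$ and $n$. In [16] he proved that $L(1,n)$ is simple for $n\ge2$. Bergman [7] extended the construction to any family of pairs of finitely generated projective modules over any algebra. The Leavitt path algebra of a row-finite graph is an instance in which the base algebra is a direct sum of copies of $K$ [6]. Abrams and Aranda Pino [2, Theorem 3.11] proved that it is simple exactly when the graph has no nontrivial hereditary saturated set of vertices and each cycle has an exit. They removed row-finiteness in [3].

Their theorem has been extended in two main directions. The first concerns further cases of Bergman's construction. Hazrat and Preusser [12] treated weighted graphs. Ara and Lolk [5] and Lolk [17, Corollary 4.9] treated finitely separated graphs. Preusser [18, Theorem 58] showed that a simple hypergraph algebra comes from a finitely separated graph.

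The second direction concerns the Steinberg algebra $K\mathcal G$ of an ample groupoid, whose simplicity is characterized in [8], [10] and [20]. For second countable, minimal, effective $\mathcal G$, simplicity of $C^*_r(\mathcal G)$ implies simplicity of $\mathbb C\mathcal G$ [10]. The converse asks whether the singular ideal of $C^*_r(\mathcal G)$ vanishes whenever that of $\mathbb C\mathcal G$ does. This holds under restrictions on the isotropy groups [13], and is recorded as an open question in [1, Section 2.2].

The purpose of this article is to settle the simplicity problem for Bergman's isomorphism construction in general. The main result, Theorem 3.4, has two conditions, which for a directed graph become those of [2]. It goes beyond the results in the first direction because the base algebra is arbitrary and the adjoined isomorphisms satisfy no finiteness or orientation hypothesis. In particular it covers all separated graphs and all free products amalgamated over $K^n$ (Corollary 3.6). By placing a group algebra inside the base algebra, we also answer the question above in the negative (Theorem 4.2).

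Two ideas in the proof have earlier sources. Reversing edges until the algebra resembles an ordinary graph algebra comes from [5] and [17]. After that reversal our algebra is of Cuntz–Pimsner type, a setting in which simplicity is studied by Carlsen, Ortega and Pardo [9]. We give a direct argument there, modeled on the degree reduction in [2].

We fix some conventions. The algebra $A$ is nonzero and has **local units**: every finite subset lies in $uAu$ for some idempotent $u$. Ideals are two-sided. We call $A$ **semiprime** if $xAx=0$ implies $x=0$. Idempotents $p,q$ are **equivalent**, written $p\sim q$, if $p=ab$ and $q=ba$ for some $a\in pAq$ and $b\in qAp$. Matrix units are written $\epsilon_{ij}$. Undirected graphs may have loops and parallel edges, and these give cycles of lengths one and two. A **forest** is an undirected graph without cycles.

## 1. Leavitt path algebras of graphs of idempotents

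We first define the algebras and identify some familiar cases.

**1.1. Definition.** A **graph of idempotents** in $A$ is a set $E$ together with nonzero idempotents $p_e,q_e\in A$ for each $e\in E$. The algebra $L(A,E)$ is generated by the algebra $A$ and symbols $e,e^*$ $(e\in E)$, subject to

1. $e=p_e\,e\,q_e$ and $e^*=q_e\,e^*p_e$;
2. $ee^*=p_e$ and $e^*e=q_e$.

We often write $L$ for $L(A,E)$. The local units of $A$ are local units for $L$. To **reverse** $e$ is to interchange $p_e$ with $q_e$ and $e$ with $e^*$. This does not change $L$.

**1.2. Examples.**

(i) *Bergman's algebras.* Let $R$ have local units, and let $p_e,q_e$ be nonzero finite idempotent matrices over $R$. They represent finitely generated projective right modules $P_e,Q_e$. Bergman's algebra $S=R\langle P_e\cong Q_e\rangle$ is generated by $R$ and the entries of rectangular matrices $U_e,U_e^*$ satisfying (1) and (2). Writing $M_\infty$ for finitely supported matrices, we have
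$$L(M_\infty(R),E)\cong M_\infty(S),\qquad e\mapsto U_e,\quad e^*\mapsto U_e^*.$$
Indeed, the $\epsilon_{ij}$ act as multipliers on $L$, so $L\cong M_\infty(\epsilon_{11}L\epsilon_{11})$. The entries of $e$ and $e^*$ satisfy the relations of $S$, and this gives the inverse map.

(ii) *Hypergraphs.* A hypergraph has a vertex set $V$ and a set of hyperedges $h$, each with two finite nonempty lists $s(h),r(h)$ of vertices. In (i) take $R=\bigoplus_{v\in V}Kv$, and let $p_h,q_h$ be the diagonal matrices with entries $s(h),r(h)$. Then $S$ is the Leavitt path algebra of the hypergraph [18]. One vertex and one hyperedge give $L(m,n)$.

(iii) *Separated graphs* [4]. Let $F=(F^0,F^1,r,s)$ be any directed graph. Let $C$ be a partition of $F^1$ into nonempty sets $X$, the edges of each $X$ having a common source $s(X)$. The algebra $L(F,C)$ is the path algebra of the extended graph of $F$, modulo the relations
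$$f^*f'=\delta_{f,f'}r(f)\quad(f,f'\in X),\qquad s(X)=\sum_{f\in X}ff^*\quad(X\text{ finite}).$$
When $C$ consists of the nonempty sets $s^{-1}(v)$, this is the usual Leavitt path algebra $L(F)$.

Let $A_X$ be the algebra of functions $X\to K$ that are constant off a finite set. It is spanned by its identity $1_X$ and the point functions $\delta_f$. Put
$$A=\bigoplus_{v\in F^0}Kv\oplus\bigoplus_{X\in C}A_X,\qquad E=F^1\sqcup\{t_X:X\in C\},$$
with $p_f=\delta_f$, $q_f=r(f)$, $p_{t_X}=s(X)$ and $q_{t_X}=1_X$. Setting $s(v)=t_v=t_v^*=v$ for $v\in F^0$, we have
$$L(A,E)\cong\bigoplus_{i,j\in F^0\sqcup C}s(i)L(F,C)s(j)\,\epsilon_{ij}.$$
The isomorphism sends $v\mapsto v\epsilon_{vv}$, $t_X\mapsto s(X)\epsilon_{s(X),X}$ and $f\mapsto f\epsilon_{X,r(f)}$ for $f\in X$, with starred generators going to the adjoint matrices. Its inverse is $x\epsilon_{ij}\mapsto t_i^*\phi(x)t_j$, where $\phi(v)=v$, $\phi(f)=t_Xf$ and $\phi(f^*)=f^*t_X^*$.

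(iv) *Amalgamated free products.* Let $B_1,B_2$ be unital algebras with a common unital subalgebra $D\cong K^n$, whose minimal idempotents are $d_1,\dots,d_n$. Take $A=B_1\times B_2$, $p_{e_i}=(d_i,0)$ and $q_{e_i}=(0,d_i)$. Then
$$L(A,E)\cong M_2(B_1*_DB_2),$$
with $A$ embedded diagonally, $e_i\mapsto d_i\epsilon_{12}$ and $e_i^*\mapsto d_i\epsilon_{21}$. For the inverse, note that $t=\sum e_i$ and $t^*=\sum e_i^*$ generate $2\times2$ matrix units, and that the maps $b\mapsto(b,0)$ and $b\mapsto t(0,b)t^*$ agree on $D$.

In each example the algebra of interest is a full corner of the displayed matrix algebra. It is therefore simple if and only if $L(A,E)$ is simple.

The next lemma supplies enough modules that we will not need a normal form.

**1.3. Lemma.** *Let $W$ be a vector space of infinite dimension $\kappa\ge\dim_KA$, and let $M=A\otimes_KW$. Then $\dim pM=\kappa$ for every nonzero idempotent $p\in A$. Any family of linear isomorphisms $T_e:q_eM\to p_eM$ extends the left action of $A$ on $M$ to an action of $L$. In particular, the canonical map $A\to L$ is injective.*

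**Proof:** The first statement follows from $pM=pA\otimes W$. Let $e$ act as $T_eq_e$ and let $e^*$ act as $T_e^{-1}p_e$. These operators satisfy (1) and (2). Finally, $A$ acts faithfully on $M$ because it has local units. ∎

From now on we regard $A$ as a subalgebra of $L$.

**1.4. Definition.** An ideal $I$ of $A$ is **invariant** if, for each $e\in E$, we have $p_e\in I$ exactly when $q_e\in I$. For a proper invariant ideal $I$, the set $E/I=\{e\in E:p_e\notin I\}$ is a graph of idempotents in $A/I$.

**1.5. Lemma.** *If $N$ is an ideal of $L$, then $N\cap A$ is invariant. If $I$ is a proper invariant ideal of $A$, then $L/LIL\cong L(A/I,E/I)$ and $LIL\cap A=I$.*

**Proof:** The first statement follows from $q_e=e^*p_ee$ and $p_e=eq_ee^*$.

If $p_e\in I$, then $e$ and $e^*$ vanish modulo $LIL$. Their relations become trivial because $q_e\in I$ as well. What remains is the presentation of $L(A/I,E/I)$. By Lemma 1.3 this algebra contains $A/I$, so $LIL\cap A=I$. ∎

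## 2. Cycles

The cycles without exits of a directed graph will be replaced by the cycles of an undirected graph.

**2.1. Definitions.** A nonzero idempotent $p\in A$ is **thin** if $pAp=Kp$, and **thick** otherwise. Thinness is preserved by equivalence. Let $[p]$ be the equivalence class of $p$ when $p$ is thin, and put $[p]=\infty$ for every thick $p$.

The undirected graph $\Delta(E)$ has as vertices the classes of thin idempotents and the single further vertex $\infty$. Its edge set is $E$, and the edge $e$ joins $[p_e]$ to $[q_e]$.

**2.2. Proposition.** *If $\Delta(E)$ has a cycle, then $L$ has a nonzero ideal $N$ with $N\cap A=0$.*

**Proof:** After reversing some edges, the cycle consists of distinct edges $e_1,\dots,e_n$ with $[q_{e_i}]=[p_{e_{i+1}}]$, indices being read modulo $n$. These $n$ vertices are distinct, so after renumbering we may assume $[q_{e_i}]\ne\infty$ for $i<n$.

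For $i<n$ choose $a_i\in q_{e_i}Ap_{e_{i+1}}$ and $b_i\in p_{e_{i+1}}Aq_{e_i}$ with $a_ib_i=q_{e_i}$ and $b_ia_i=p_{e_{i+1}}$. Put $p=p_{e_1}$, $q=q_{e_n}$ and
$$w=e_1a_1e_2\cdots a_{n-1}e_n,\qquad w'=e_n^*b_{n-1}\cdots e_2^*b_1e_1^*.$$
Then $ww'=p$, $w'w=q$ and $[p]=[q]$.

Let $M$ be as in Lemma 1.3, and fix the $T_e$ for $e\ne e_1$. The edge $e_1$ occurs only once in $w$. Hence, for any linear isomorphism $T:qM\to pM$, we can choose $T_{e_1}$ so that $w$ acts on $qM$ as $T$. Then $w'$ acts on $pM$ as $T^{-1}$. Call the resulting $L$-module $M_T$.

The annihilator of each $M_T$ meets $A$ trivially. So it suffices to find $z\in L$ which annihilates some $M_T$ but not every $M_T$.

*Case 1: $p$ and $q$ are thin and equivalent.* Let $a\in pAq$ implement the equivalence, and put $z=w-a$. This annihilates $M_T$ exactly when $T$ is multiplication by $a$. That map is an isomorphism $qM\to pM$, and it is not the only one.

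*Case 2: $p$ and $q$ are thick.* Choose $a\in pAp\setminus Kp$ and $b\in qAq\setminus Kq$, and put
$$z=a(wbw')-(wbw')a\in pLp.$$
We imitate the map from a free product onto a tensor product. Since $W\cong qA\otimes W\cong pA\otimes W$, both $pM$ and $qM$ can be identified with $pA\otimes qA\otimes W$, in such a way that $a$ acts on the first factor and $b$ on the second. For the resulting $T$, the operators $a$ and $TbT^{-1}$ commute. Thus $zM_T=0$.

Now take linearly independent $v_1,v_2,v_3\in W$. There is an isomorphism $T$ with
$$q\otimes v_1\mapsto p\otimes v_1,\quad b\otimes v_1\mapsto p\otimes v_2,\quad q\otimes v_2\mapsto a\otimes v_1,\quad b\otimes v_2\mapsto p\otimes v_3,$$
because both lists of four vectors are linearly independent. In this $M_T$ we have $z(p\otimes v_1)=a\otimes v_2-p\otimes v_3\ne0$. ∎

When there are no cycles, the edges can be oriented conveniently.

**2.3. Lemma.** *If $\Delta(E)$ is a forest, then after reversing some edges the following hold.*

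*(a) Every $p_e$ is thin, and $p_e\not\sim p_f$ for $e\ne f$.*

*(b) There is no sequence $e_1,\dots,e_m,e_{m+1}=e_1$, with $m\ge1$, such that $q_{e_i}\sim p_{e_{i+1}}$ for all $i\le m$.*

**Proof:** Choose a root in each component, taking $\infty$ as the root of its own component. Reverse edges so that $[p_e]$ is always the endpoint of $e$ farther from the root. A root is the farther endpoint of no edge, and any other vertex is the farther endpoint of exactly one. This gives (a). Along a sequence as in (b), the distance from $[p_{e_i}]$ to the root would decrease at each step, which is impossible. ∎

**2.4. Lemma.** *Let $A$ be semiprime and let $p$ be thin.*

*(a) If $0\ne x\in pA$, then $xa=p$ for some $a\in Ap$. If $0\ne x\in Ap$, then $bx=p$ for some $b\in pA$.*

*(b) If $q$ is an idempotent with $pAq\ne0$, then $ba=p$ for some $a\in qAp$ and $b\in pAq$. If $q$ is also thin, then $p\sim q$.*

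**Proof:** (a) Let $0\ne x\in pA$, and choose $c\in A$ with $xcx\ne0$. Since $xcx=(xcp)x$, the element $xcp\in Kp$ is nonzero. A scalar multiple of $cp$ will serve as $a$. The second assertion is symmetric.

(b) Apply (a) to a nonzero $b\in pAq$, and replace $a$ by $qa$. Then $ab$ is an idempotent of $qAq$, and it is nonzero because $b(ab)a=p$. If $q$ is thin, this forces $ab=q$. ∎

## 3. Simplicity of $L(A,E)$

We now prove a converse to Proposition 2.2 and deduce the main theorem. In Lemmas 3.1 and 3.2 we assume that $A$ is semiprime and that $\Delta(E)$ is a forest, oriented as in Lemma 2.3. Products of subspaces denote linear spans. Put
$$\mathcal X=\sum_{e\in E}AeA,\qquad\mathcal Y=\sum_{e\in E}Ae^*A,\qquad J=\sum_{e\in E}Ap_eA,\qquad\mathcal P=\sum_{m\ge0}\mathcal X^m,$$
where $\mathcal X^0=\mathcal Y^0=A$. Note that $J\subseteq\mathcal X\mathcal Y$ and $\mathcal X=J\mathcal X$.

**3.1. Lemma.**

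*(a) We have $p_eAp_f=0$ for $e\ne f$. Moreover $\mathcal Y\mathcal X\subseteq A$ and $L=\sum_{n\ge0}\mathcal P\mathcal Y^n$.*

*(b) If $y\in L\mathcal Y$, then $yu=y$ for some $u\in J$. If $y\in\mathcal XL$, then $uy=y$ for some $u\in J$.*

**Proof:** (a) The first statement follows from Lemmas 2.3(a) and 2.4(b). Hence, for $a\in A$, the element $e^*af=e^*(p_eap_f)f$ is zero if $e\ne f$ and lies in $Kq_e$ if $e=f$. So $\mathcal Y\mathcal X\subseteq A$. It follows that $\sum_n\mathcal P\mathcal Y^n$ is a subalgebra, and it contains the generators of $L$.

(b) An element of $L\mathcal Y$ is a finite sum $\sum l_ia_i$ with $l_i\in L$ and $a_i\in p_{e_i}A$. We construct $u\in J$ with $a_iu=a_i$ for all $i$ by induction, starting from $u=0$.

Suppose $u$ works for $i<k$, and put $x=a_k-a_ku\in p_{e_k}A$. If $x=0$, keep $u$. Otherwise Lemma 2.4(a) gives $a$ with $xa=p_{e_k}$. Then $u'=ax\in J$ satisfies $xu'=x$, and $u+u'-uu'$ works for all $i\le k$. The second assertion is symmetric. ∎

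**3.2. Lemma.** *Every nonzero ideal $N$ of $L$ contains a sum $x_0+\dots+x_m$ with $x_j\in\mathcal X^j$ and $x_0\ne0$.*

**Proof:** Choose a nonzero $x\in N\cap\sum_{k\le n}\mathcal P\mathcal Y^k$ with $n$ least, and suppose $n\ge1$. By Lemma 3.1(a), $x\mathcal X\subseteq\sum_{k<n}\mathcal P\mathcal Y^k$. Therefore $x\mathcal X=0$, and so $xJ=0$. Write $x=x'+x''$ with $x'\in\mathcal P$ and $x''\in L\mathcal Y$, and take $u\in J$ with $x''u=x''$. Then
$$x=x-xu=x'-x'u\in\mathcal P,$$
contrary to the choice of $n$.

Thus $x=x_k+\dots+x_m$ with $x_j\in\mathcal X^j$ and $x_k\ne0$. If $k\ge1$, Lemma 3.1(b) gives $x_k\in Jx_k\subseteq\mathcal X\mathcal Yx_k$. So $yx_k\ne0$ for some $y\in\mathcal Y$. Multiplication by $y$ lowers every index by one, and after $k$ such steps we have the required sum. ∎

**3.3. Proposition.** *Let $A$ be semiprime. Every nonzero ideal of $L$ has nonzero intersection with $A$ if and only if $\Delta(E)$ is a forest.*

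**Proof:** One direction is Proposition 2.2. For the other, orient the forest as in Lemma 2.3, and suppose that $N$ is a nonzero ideal with $N\cap A=0$. Let $m$ be least such that $N$ contains a sum as in Lemma 3.2. Then $m\ge1$. Call such a sum, with this value of $m$, *minimal*, and call $x_0$ its constant term. We will repeatedly use the inclusion $\mathcal Y^k\mathcal X^j\mathcal X^k\subseteq\mathcal X^j$.

*Step 1: every minimal sum $x$ has $Jx_0\ne0$.* Suppose $Jx_0=0$. Then $zAz=0$ for all $z\in x_0J$, so $x_0J=0$ by semiprimeness. Hence $x_0A\mathcal X=0$. Choose $a\in A$ with $x_0ax_0\ne0$. Then $x_0ax=x_0ax_0$ is a nonzero element of $N\cap A$, a contradiction.

*Step 2: construction of a path.* Fix a minimal sum $x$. By Step 1 and Lemma 2.4(a), there are $e_1\in E$, $b_0\in p_{e_1}A$ and $a_0\in Ap_{e_1}$ with $b_0x_0a_0=p_{e_1}$. Thus $N$ contains
$$y=b_0xa_0=p_{e_1}+y_1+\dots+y_m,\qquad y_j\in p_{e_1}\mathcal X^jp_{e_1}.$$
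For $i=1,\dots,m$ we will choose an edge $e_{i+1}$ and elements
$$a_i\in q_{e_i}Ap_{e_{i+1}},\qquad b_i\in p_{e_{i+1}}Aq_{e_i},\qquad b_ia_i=p_{e_{i+1}}.$$
Put $\mu_0=\mu_0'=p_{e_1}$, $\mu_i=\mu_{i-1}e_ia_i$ and $\mu_i'=b_ie_i^*\mu_{i-1}'$. Then $\mu_i\in\mathcal X^i$, $\mu_i'\in\mathcal Y^i$ and $\mu_i'\mu_i=p_{e_{i+1}}$.

Suppose the choices before stage $i$ have been made. Then $e_i^*\mu_{i-1}'y\mu_{i-1}e_i$ is a minimal sum with constant term $q_{e_i}$. Step 1 gives $e_{i+1}$ with $p_{e_{i+1}}Aq_{e_i}\ne0$, and Lemma 2.4(b) gives $a_i$ and $b_i$.

*Step 3: the path is closed.* The element $\mu_m'y_m$ lies in $A$, and hence in $p_{e_{m+1}}Ap_{e_1}$. If it were zero, then $\mu_m'y\mu_m$ would contradict the minimality of $m$. So $e_{m+1}=e_1$ by Lemma 3.1(a), and $\mu_m'y_m=\lambda p_{e_1}$ for some $\lambda\in K$. Therefore $N$ contains
$$z=\mu_m'y\mu_m=p_{e_1}+z_1+\dots+z_{m-1}+\lambda\mu_m,\qquad z_j\in\mathcal X^j.$$

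*Step 4: leaving the path.* By Lemma 2.3(b), there is an $i$ with $1\le i\le m$ for which the idempotent $c=q_{e_i}-a_ib_i$ is nonzero. It satisfies $ca_i=0$. Put $\nu=\mu_{i-1}e_ic$ and $\nu'=ce_i^*\mu_{i-1}'$. Then $\nu'\nu=c$ and $\nu'\mu_m=0$. Hence
$$\nu'z\nu=c+\nu'z_1\nu+\dots+\nu'z_{m-1}\nu\in N,$$
which contradicts the minimality of $m$. ∎

The main result now follows.

**3.4. Theorem.** *Let $A$ be a nonzero $K$-algebra with local units, and let $E$ be a graph of idempotents in $A$. Then $L(A,E)$ is simple if and only if both of the following hold.*

*(i) The only invariant ideals of $A$ are $0$ and $A$.*

*(ii) The graph $\Delta(E)$ is a forest.*

**Proof:** Assume (i) and (ii). We first check that $A$ is semiprime. If $xAx=0$, then the ideal $AxA$ has square zero, so it contains no nonzero idempotent. It is therefore proper and invariant, and (i) gives $x=0$.

Let $N$ be a nonzero ideal of $L$. Then $N\cap A$ is nonzero by Proposition 3.3 and invariant by Lemma 1.5. So $A\subseteq N$. As $A$ contains local units for $L$, we get $N=L$.

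Conversely, if $I$ is an invariant ideal other than $0$ and $A$, then $LIL$ is a nonzero proper ideal by Lemma 1.5. If $\Delta(E)$ has a cycle, then Proposition 2.2 gives a nonzero proper ideal. ∎

The same argument determines when all ideals of $L$ come from $A$.

**3.5. Corollary.** *Suppose $A/I$ is semiprime for each invariant ideal $I$, as happens when $A$ is von Neumann regular. Then $N\mapsto N\cap A$ is a bijection from the ideals of $L$ to the invariant ideals of $A$ if and only if $\Delta(E/I)$ is a forest for each proper invariant ideal $I$.*

**Proof:** Only $N=L$ has $N\cap A=A$. For proper invariant $I$, Lemma 1.5 identifies the ideals $N$ having $N\cap A=I$ with the ideals of $L(A/I,E/I)$ that meet $A/I$ trivially. Now apply Proposition 3.3. ∎

**3.6. Corollary.** *For the algebras of Examples 1.2, simplicity is characterized as follows.*

*(i) Bergman's algebra $R\langle P_e\cong Q_e\rangle$ is simple if and only if:*

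- *$0$ and $R$ are the only ideals $I$ such that $P_eI=P_e\Leftrightarrow Q_eI=Q_e$ for all $e$; and*
- *joining $[P_e]$ to $[Q_e]$ for each $e$ gives a forest. Here $[P]$ is the isomorphism class of $P$ if $\operatorname{End}_R(P)=K$, and is $\infty$ otherwise.*

*(ii) The Leavitt path algebra of a hypergraph is simple if and only if:*

- *$\emptyset$ and $V$ are the only sets $H\subseteq V$ such that $s(h)\subseteq H\Leftrightarrow r(h)\subseteq H$ for all $h$; and*
- *replacing each list of length at least two by $\infty$ turns the hypergraph into a forest on $V\cup\{\infty\}$.*

*(iii) For an arbitrary separated graph, $L(F,C)$ is simple if and only if:*

- *$\emptyset$ and $F^0$ are the only hereditary sets $H$ such that $r(X)\subseteq H$ implies $s(X)\in H$ for all finite $X\in C$; and*
- *one obtains a forest on $F^0\cup\{\infty\}$ by drawing one edge for each $X\in C$, joining $s(X)$ to $r(f)$ if $X=\{f\}$, and to $\infty$ if $|X|\ge2$.*

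*(iv) The algebra $B_1*_DB_2$ is simple if and only if:*

- *$(0,0)$ and $(B_1,B_2)$ are the only pairs of ideals $(I_1,I_2)$ with $I_1\cap D=I_2\cap D$; and*
- *the $n$ edges joining $[(d_i,0)]$ to $[(0,d_i)]$ form a forest.*

**Proof:** For (i), the ideals of $M_\infty(R)$ are the $M_\infty(I)$, and $p_e\in M_\infty(I)$ exactly when $P_eI=P_e$. The corner at $p_e$ is $\operatorname{End}_R(P_e)$, and equivalence of idempotents corresponds to isomorphism of modules. Part (ii) is the case $R=\bigoplus Kv$. Part (iv) restates the theorem for $A=B_1\times B_2$.

For (iii), let $I$ be invariant and put $H=I\cap F^0$. Then $H$ is hereditary and has the stated saturation property. If $I\ne0$, then $I$ contains a vertex or some $\delta_f$, so $H\ne\emptyset$. If $H=F^0$, then $I=A$.

Conversely, let $H$ be such a set. Take the span of $H$, of the $A_X$ with $s(X)\in H$, and of the $\delta_f$ with $r(f)\in H$. This is an invariant ideal meeting $F^0$ in $H$. So the first condition is equivalent to 3.4(i).

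The vertices and the $\delta_f$ are thin and pairwise inequivalent. The idempotent $1_X$ equals $\delta_f$ if $X=\{f\}$, and is thick otherwise. So $\Delta(E)$ is obtained from the graph in the second condition by subdividing edges and attaching leaves. Neither operation affects being a forest. ∎

**3.7. Remark.** We recover [2, Theorem 3.11] by applying Corollary 3.6(iii) to an ordinary graph $F$. The first condition says that there is no nontrivial hereditary saturated set.

In the graph of the second condition, distinct edges $X$ have distinct sources $s(X)$, and $\infty$ is the source of no edge. A cycle has equally many edges and vertices, so each of its vertices is the source of exactly one of its edges. It therefore avoids $\infty$, and it is a directed cycle of $F$ whose vertices each emit just one edge. Conversely, any cycle of $F$ without an exit is such a cycle. Thus the second condition says that every cycle of $F$ has an exit.

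**3.8. Corollary.** *Let $A$ be unital, and let $E=\{e\}$ with $p_e=p$ and $q_e=1$. Then $L(A,E)$ is simple if and only if $pAp=Kp$, $p\ne1$, and $p$ belongs to every nonzero ideal of $A$.*

**Proof:** If $1$ is thin, then $A=K$, $p=1$ and $e$ is a loop. Otherwise $e$ is a loop exactly when $p$ is thick. So $\Delta(E)$ is a forest exactly when $p$ is thin and $p\ne1$. The proper invariant ideals are the ideals not containing $p$. Now apply Theorem 3.4. ∎

## 4. Comparison with C\*-algebras

For a directed graph, the complex Leavitt path algebra is simple exactly when the graph C\*-algebra is simple. We use Corollary 3.8 to show that the corresponding statement for ample groupoids is false.

We recall the definitions; see [10] and [19]. For an ample groupoid $\mathcal G$, not necessarily Hausdorff, $K\mathcal G$ is the span of the characteristic functions of compact open bisections, with $1_U1_V=1_{UV}$. Each unit $\xi$ gives a regular representation $\lambda_\xi$ of $\mathbb C\mathcal G$ on $\ell^2(\mathcal G_\xi)$, where $\mathcal G_\xi$ is the set of arrows with source $\xi$. The algebra $C^*_r(\mathcal G)$ is the completion of $\mathbb C\mathcal G$ in the norm $\sup_\xi\|\lambda_\xi(\cdot)\|$.

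Let $\Gamma=\langle t_1,t_2,t_3\mid t_1^2=t_2^2=t_3^2=1\rangle$. Choose $c:\mathbb Z\to\{1,2,3\}$ with $c(n)\ne c(n+1)$ for all $n$, such that every finite sequence with no two consecutive terms equal occurs infinitely often as a block of $c$. Let $t_i$ interchange $n$ and $n+1$ whenever $c(n)=i$, and fix all other integers. This defines a transitive action of $\Gamma$ on $\mathbb Z$ in which *every integer is fixed by one of the $t_i$*. Actions of this kind go back to van Douwen [11]. Infinite alphabets, which we use below, were used to construct non-Hausdorff examples in [20].

**4.1. Lemma.** *As operators on $K^{(\mathbb Z)}$, the elements of $\Gamma$ and the matrix units $\epsilon_{mn}$ are linearly independent. Let $A$ be their span, and let $E=\{e\}$ with $p_e=\epsilon_{00}$ and $q_e=1$. Then $L(A,E)$ is simple.*

**Proof:** Let $0\ne x\in K\Gamma$, and let $g=t_{i_k}\cdots t_{i_1}$ be a reduced word of greatest length in its support. There are infinitely many $n$ with
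$$(c(n),\dots,c(n+k-1))=(i_1,\dots,i_k).$$
Each generator moves an integer by at most one. So, for such $n$, the element $g$ is the only one of length at most $k$ taking $n$ to $n+k$. The $(n+k,n)$ entry of $x$ is therefore the coefficient of $g$. Thus $x$ has infinitely many nonzero entries, which proves independence.

The span $A$ is a unital algebra, and $\epsilon_{00}\ne1$ is thin. If $a\in A$ has a nonzero $(m,n)$ entry, then $\epsilon_{0m}a\epsilon_{n0}$ is a nonzero multiple of $\epsilon_{00}$. So Corollary 3.8 applies. ∎

**4.2. Theorem.** *There is a second countable, minimal, effective ample groupoid $\mathcal G$, with unit space a Cantor set, such that $K\mathcal G$ is finitely generated and simple for every field $K$, while $C^*_r(\mathcal G)$ is not simple.*

**Proof:** *Step 1: the groupoid.* Let $\Omega$ be the set of finite and infinite words in the alphabet $\mathbb Z$, including the empty word $o$. Let $Z(\mu)$ be the set of words with finite prefix $\mu$. The sets $Z(\mu)\setminus\bigcup_{n\in F}Z(\mu n)$, with $F$ finite, form a basis of compact open sets. This is the usual path space of the graph with one vertex and countably infinitely many loops, and it is a Cantor set.

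Let $\Gamma$ act on $\Omega$ by acting on the first letter and fixing $o$. Let $\sigma_n:\Omega\to Z(n)$ be the homeomorphism $\xi\mapsto n\xi$. Let $\Sigma$ be the inverse semigroup of partial homeomorphisms generated by $\Gamma$ and $\sigma_0$. It contains every $\sigma_n$, because $g\sigma_0=\sigma_{g(0)}$.

Let $\mathcal G$ be the groupoid of germs of $\Sigma$, where two maps have the same germ at $\xi$ if they agree near $\xi$. It is second countable, ample and effective. Each nonempty open subset of $\Omega$ contains some $Z(\mu)$, and $\mu\xi$ is in the orbit of $\xi$. So $\mathcal G$ is minimal.

*Step 2: the Steinberg algebra.* For $s\in\Sigma$, let $\hat s\in K\mathcal G$ be the characteristic function of the set of germs of $s$. The map $s\mapsto\hat s$ is multiplicative. The assignments
$$g\mapsto\hat g,\qquad\epsilon_{mn}\mapsto\widehat{\sigma_m\sigma_n^{-1}}$$
respect the multiplication table of the basis of $A$ in Lemma 4.1. Together with $e\mapsto\widehat{\sigma_0}$ and $e^*\mapsto\widehat{\sigma_0^{-1}}$, they define a unital homomorphism $L(A,E)\to K\mathcal G$.

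Its image contains every $\hat s$, hence every $1_{Z(\mu)}$, and hence $1_U$ for every clopen $U\subseteq\Omega$. By compactness, the characteristic function of any compact open bisection is a finite sum of elements $\hat s1_U$. So the homomorphism is onto. By Lemma 4.1 it is an isomorphism and $K\mathcal G$ is simple. The images of $t_1,t_2,t_3,e,e^*$ generate it.

*Step 3: the C\*-algebra.* Consider the self-adjoint element
$$h=1+\hat t_1+\hat t_2+\hat t_3\in C^*_r(\mathcal G).$$

Let $\xi$ be an infinite word, and let $\gamma\in\mathcal G_\xi$. The range of $\gamma$ is an infinite word, with first letter $n$, say. Some $t_i$ fixes $n$, and so is the identity on $Z(n)$. Hence $\lambda_\xi(\hat t_i)$ fixes the basis vector $\delta_\gamma$.

The projection $\Pi_i=\frac12(1+\lambda_\xi(\hat t_i))$ dominates the projection onto the closed span of the basis vectors fixed by $\lambda_\xi(\hat t_i)$. Every basis vector occurs for some $i$, so $\Pi_1+\Pi_2+\Pi_3\ge1$. Therefore
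$$\lambda_\xi(h)=2(\Pi_1+\Pi_2+\Pi_3)-2\ge0.$$

At the empty word the situation is different. Each $g\ne1$ moves infinitely many integers by Lemma 4.1, and each neighborhood of $o$ contains all but finitely many $Z(n)$. So distinct elements of $\Gamma$ have distinct germs at $o$. They give orthonormal vectors $\delta_g\in\ell^2(\mathcal G_o)$, on which $\Gamma$ acts by left translation. For $\eta=2\delta_1-\delta_{t_1}-\delta_{t_2}-\delta_{t_3}$ we have $\|\eta\|^2=7$ and $\langle\lambda_o(\hat t_i)\eta,\eta\rangle=-4$ for each $i$. Thus
$$\langle\lambda_o(h)\eta,\eta\rangle=7-12<0.$$

It follows that the negative part $h_-$ of $h$ is nonzero, while $\lambda_\xi(h_-)=0$ for every infinite word $\xi$. The kernel of any such $\lambda_\xi$ is a nonzero proper closed ideal of $C^*_r(\mathcal G)$. ∎

**4.3. Remark.** As a function on $\mathcal G$, the element $h_-$ vanishes on the dense set of germs at infinite words. So the singular ideal of $C^*_r(\mathcal G)$ is nonzero. Its intersection with $\mathbb C\mathcal G$ is a proper ideal of a simple algebra, and hence is zero. This answers the question recorded in [1]. The isotropy group at $o$ contains the nonamenable group $\Gamma$, so the example does not address groupoids with amenable isotropy, which are studied in [13] and [14].
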